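\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,top=3.5cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmd}{\underline{\operatorname{dim}}_{\mathrm{M},\exp}}
\newcommand{\hausd}{\operatorname{dim}_{H,\exp}}
\newcommand{\hdm}{\mathcal{H}_{\exp}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}

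\title{Maximally Spread Out Measures via Cantor Sets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matt, Riegler, and Voigtlaender proved that a subset $\SC$ of a quasi-Banach
space carries a \emph{critical}, or maximally spread out, probability measure
whenever it satisfies a series condition that generalizes being closed,
bounded, and convex. As a consequence, the power-exponential Hausdorff and
lower Minkowski dimensions of $\SC$ agree.

We give a short, elementary proof of this theorem in its full generality. The
pigeonhole principle and a geometric series produce a Cantor set inside $\SC$
whose $2^{n!}$ pieces of generation $n$ are exactly its balls of a certain
radius $r_n$. The uniform measure on this Cantor set is critical. In contrast
to the original proof, the argument uses no analytic sets, no Aoki--Rolewicz
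renorming, and no conditioning, and it treats totally bounded sets and all
other sets alike.
\end{abstract}

\section{Introduction, main result, and an application}

The usual way of bounding a Hausdorff dimension from below is to exhibit a
measure that gives little mass to small balls. For a subset $\SC$ of an
infinite-dimensional space, the covering numbers $\cn(\SC,\eps)$ often grow
like $\exp((1/\eps)^s)$, and one looks for a measure on $\SC$ under which
balls of radius $r$ have mass at most $\exp(-c\,(1/r)^s)$. The possible
exponents $s$ are limited by the \emph{lower power-exponential Minkowski
dimension}
\begin{equation}\label{eq:lmd}
  s_\ast := \lmd(\SC)
  := \liminf_{\eps\downarrow 0}
     \frac{\log_2\log_2\cn(\SC,\eps)}{\log_2(1/\eps)} \in [0,\infty].
\end{equation}
Matt, Riegler, and Voigtlaender \cite{MRV26} showed that a single measure
attains all exponents $s<s_\ast$, provided that $\SC$ has the following
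property.

\begin{definition}[\cite{MRV26}]
A non-empty subset $\SC$ of a quasi-normed space satisfies
\emph{Condition~\eqref{eq:zeta}} if there are $\alpha,C_0>0$ such that, for
every sequence $(x_i)_{i\in\N}$ in $\SC$,
\begin{equation}\label{eq:zeta}\tag{$\zeta$}
  \sum_{i=1}^\infty \frac{x_i}{C_0\, i^{\alpha}}
  \quad\text{converges to an element of } \SC .
\end{equation}
\end{definition}

Examples are the closed, bounded, convex subsets of quasi-Banach spaces and
the unit balls of continuously embedded quasi-Banach spaces; see
\cite[Section~3]{MRV26}.

The purpose of this paper is to give a simpler proof of their theorem. It
rests on two observations:
\begin{itemize}
  \item By the pigeonhole principle, $\SC$ contains large finite sets
        $P_1,P_2,\dots$ such that the \emph{diameter} of $P_{n+1}$ is at most
        a fixed multiple of the \emph{separation} of $P_n$.
  \item Given geometrically decaying weights, elements $u_n\in P_n$ therefore
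        behave like the digits of a number: knowing the weighted sum up to a
        small error determines $u_1,\dots,u_n$.
\end{itemize}
After this, estimating the mass of a ball amounts to counting digits.

We first fix the terminology, which is that of \cite{MRV26}. The theorem is
stated in Section~\ref{sub:main}, and the two proofs are compared in
Section~\ref{sub:related}.

\subsection{Quasi-normed spaces and outer measures}\label{sub:quasi}

Throughout, $(\XX,\|\cdot\|)$ is a real or complex quasi-normed space with
triangle constant $k\ge1$. Thus $\|\cdot\|$ is definite and absolutely
homogeneous, and $\|x+y\|\le k\,(\|x\|+\|y\|)$. The ball
$B(x,r):=\{y\in\XX:\|x-y\|\le r\}$, $r>0$, has diameter at most $2kr$. A set
is open if it contains a ball around each of its points.

Every ball $B$ is a neighborhood of its center. Indeed, the points $y$ with
$B(y,\delta)\subset B$ for some $\delta>0$ form an open set, because
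$B(z,\frac{\delta}{2k})\subset B(y,\delta)$ for $z\in B(y,\frac{\delta}{2k})$.
Hence $x_i\to x$ means $\|x_i-x\|\to0$. Since small balls around distinct
points are disjoint, it also follows that $\XX$ is a Hausdorff space, so that
\emph{compact subsets of $\XX$ are closed}.

Neither $\SC$ nor the balls need be Borel sets. For a Borel measure $\mu$ on
$\XX$ we therefore use the outer measure
$\mu^\ast(E):=\inf\{\mu(A): A\supseteq E \text{ Borel}\}$, which is monotone
and countably subadditive and agrees with $\mu$ on Borel sets.

\subsection{The power-exponential dimensions and the small-ball condition}

The covering number $\cn(\SC,\eps)\in\N\cup\{\infty\}$ is the least number of
balls of radius $\eps$ with centers in $\SC$ that cover $\SC$. It is
non-increasing in $\eps$. Formula~\eqref{eq:lmd} is read as $s_\ast=0$ if
$\SC$ is a single point, and as $s_\ast=\infty$ if $\SC$ is not totally
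bounded.

For $s>0$, let $f_s(d):=\exp(-d^{-s})$ for $d>0$ and $f_s(0):=0$. Following
\cite{Klo12}, the \emph{power-exponential Hausdorff measures} and
\emph{dimension} of $M\subset\XX$ are
\begin{align*}
  \hdm^s(M) &:= \lim_{\delta\downarrow0}\,
    \inf\Bigl\{\sum_{i=1}^\infty f_s(\diam E_i) :
      M\subset\bigcup_{i=1}^\infty E_i,\ \diam E_i\le\delta\Bigr\},\\
  \hausd(M) &:= \sup\bigl\{s>0:\hdm^s(M)=\infty\bigr\},
\end{align*}
where $\diam\emptyset:=0$ and $\sup\emptyset:=0$.

\begin{definition}[\cite{GKV23,MRV26}]
A Borel measure $\mu$ on $\XX$ is \emph{critical for $\SC$} if
$\mu^\ast(\SC)>0$ and if for each $0<s<\lmd(\SC)$ there are $c,\rho>0$ such
that the \emph{small-ball condition}
\begin{equation}\label{eq:smallball}
  \mu^\ast\bigl(B(x,r)\bigr)\le\exp\bigl(-c\,(1/r)^s\bigr)
\end{equation}
holds for all $x\in\XX$ and $0<r<\rho$.
\end{definition}

\subsection{Main result}\label{sub:main}

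\begin{theorem}\label{thm:main}
Let $\XX$ be a quasi-normed space, and suppose that
$\emptyset\ne\SC\subset\XX$ satisfies Condition~\eqref{eq:zeta}. Then there
are a compact set $K\subset\SC$ and a Borel probability measure $\mu$ on $\XX$
with $\mu(K)=1$ that is critical for $\SC$. In particular,
$\mu^\ast(\XX\setminus\SC)=0$ and $\mu^\ast(\SC)=1$. Moreover,
\[
  \hausd(K)=\hausd(\SC)=\lmd(\SC).
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:existence}.
\end{proof}

Apart from the additional assertions about $K$, this is the main result of
\cite[Section~1.3]{MRV26}, including its version for incomplete spaces in
\cite[Section~2.2]{MRV26}. The space $\XX$ need not be separable, the set
$\SC$ need not be measurable or totally bounded, and all values
$s_\ast\in[0,\infty]$ are allowed.

\subsection{A consequence regarding phase transitions for lossy compression}

Let $\overline{s}$ denote the limit superior of the quotient in
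\eqref{eq:lmd}. For every $\tau<1/\overline{s}$, all elements of $\SC$ can be
encoded with $m$ bits up to error $\mathcal{O}(m^{-\tau})$. On the other hand,
a given coding scheme achieves rates $\tau>1/s_\ast$ only on a null set of any
critical probability measure; see \cite[Section~1.4.1]{MRV26} for both facts.
These thresholds differ when $s_\ast<\overline{s}$. For the particular measure
constructed here, the gap can be closed. In the following by-product of the
proof, $A_m$ stands for the range of an $m$-bit decoder.

\begin{proposition}\label{prop:compression}
In the setting of Theorem~\ref{thm:main}, assume that $s_\ast>0$, and let
$\mu$ be the measure from Section~\ref{sec:existence}. For $m\in\N$, let
$\emptyset\ne A_m\subset\XX$ with $\#A_m\le2^m$. Then
\[
  \mu^\ast\Bigl(\bigl\{x\in\XX:\dist(x,A_m)=\mathcal{O}(m^{-\tau})
    \text{ for some }\tau>1/\overline{s}\bigr\}\Bigr)=0 .
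\]
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

\subsection{Related work}\label{sub:related}

\subsubsection{Previous results on critical measures}

Critical measures were introduced in \cite{GKV23}, where they were constructed
for Besov and Sobolev balls in $L^2$. The only earlier proof of the general
theorem that we know of is the one in \cite{MRV26}. There, $\mu$ is the law of
$\sum_n Y_n/(C_0n^\alpha)$, with independent $Y_n$ uniformly distributed on
large $2^{-n}$-separated subsets of $\SC$. We take from \cite{MRV26} the idea
of inserting uniformly chosen points of separated sets into \eqref{eq:zeta}.

The difference lies in the choice of these sets and of their weights. In
\cite{MRV26}, each set is spread over all of $\SC$, so the later terms of the
series can be far larger than the separation of the $n$-th term. The
small-ball estimate is obtained by conditioning on all terms but one, and then
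inverting $n\mapsto 2^nn^\alpha$ asymptotically \cite[Section~2.1]{MRV26}. The
Aoki--Rolewicz theorem supplies measurable balls and a metric. The identity
$\mu^\ast(\XX\setminus\SC)=0$ is derived by showing that the range of the
series is an analytic subset of a Polish space, and hence universally
measurable \cite[Appendix~B.5]{MRV26}. Sets that are not totally bounded
require a separate choice of packings.

In our construction, the separation of each term exceeds the oscillation of
the whole tail after it. The resulting deterministic equivalence
\eqref{eq:digits} yields measurability, concentration on $\SC$, and the mass
of small sets at once, and none of the steps just listed is needed. We mention
that an intermediate estimate in \cite[Section~2.1]{MRV26} also keeps track of
logarithmic factors for the measure used there. That refinement is not part of
the main theorem, and we do not reprove it.

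\subsubsection{Cantor sets and generalized Hausdorff dimensions}

Bounding a Hausdorff dimension from below by the natural measure on a Cantor
subset is a classical method; see \cite{Mat95}. For the power-exponential
scale, Helfter \cite{Hel22} applied it to H\"older balls, using an embedding
specific to those sets. The same paper observes that it suffices to test radii
with $\log r_{n+1}\sim\log r_n$, which is also the principle behind our use of
factorials. Closest in form to our Lemma~\ref{lem:embedding} is
\cite[Section~3.2]{Hel25}, where sequences are mapped into a Banach space by
weighted sums of points of an infinite equilateral set, and the first
differing digit dominates. That map is not required to take values in a
prescribed set, and a totally bounded set contains no infinite equilateral
set. Lemma~\ref{lem:digits} is our substitute for it.

The passage from the measure to the equality of dimensions (Step~3 in
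Section~\ref{sub:critical}) is standard and is essentially as in
\cite{Klo12,MRV26}. It is included for completeness.

\subsubsection{Local packings}

The pigeonhole argument in Lemma~\ref{lem:digits} is the one by which Yang and
Barron \cite{YB99} compare local and global metric entropy. Prescribing the
cardinalities and letting the radii adapt is familiar from entropy numbers and
from generic chaining \cite{Tal05}. Here, it is what makes total boundedness
irrelevant.

\subsection{Structure of the remainder of the paper}

Section~\ref{sub:cantor} constructs the Cantor set, and
Section~\ref{sub:critical} proves Theorem~\ref{thm:main}. The appendix
concerns only Proposition~\ref{prop:compression}. The proofs use no result
from the works cited above.

\section{Existence of critical measures}\label{sec:existence}

We fix a set $\SC$ satisfying Condition~\eqref{eq:zeta} with constants
$\alpha$ and $C_0$. As noted in \cite{MRV26}, $\SC$ is bounded: otherwise one
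could pick $x_i\in\SC$ with $\|x_i\|\ge i^\alpha$, and the terms in
\eqref{eq:zeta} would not tend to zero.

The Cantor set will have $2^{n!}$ pieces in generation $n$. The factorial
grows fast enough to absorb a loss that is exponential in $n$, and slowly
enough that passing from $n$ to $n+1$ does not affect any exponent.

\subsection{Constructing a Cantor set using local packings}\label{sub:cantor}

In this subsection we assume $s_\ast>0$. Put $M_0:=1$ and $M_n:=2^{n!}$ for
$n\in\N$. We have $\cn(\SC,\eps)=1$ for large $\eps$, and
$\cn(\SC,\eps)\to\infty$ as $\eps\downarrow0$. Hence, for each $n\ge0$, there
is a largest number $\eps_n\in\{2^j:j\in\Z\}$ with $\cn(\SC,\eps_n)>M_n$.
These numbers satisfy
\begin{equation}\label{eq:scales}
  \eps_0\ge\eps_1\ge\eps_2\ge\cdots
  \qquad\text{and}\qquad
  \cn(\SC,2\eps_n)\le M_n<\cn(\SC,\eps_n).
\end{equation}
It does not matter whether $\cn(\SC,\eps_n)$ is finite or whether
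$\eps_n\to0$.

\begin{lemma}\label{lem:digits}
For each $n\in\N$ there is a set $P_n\subset\SC$ with $\#P_n=M_n/M_{n-1}$ and
\begin{equation}\label{eq:local}
  \eps_n<\|x-y\|\le4k\,\eps_{n-1}
  \qquad\text{for all distinct }x,y\in P_n .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cn(\SC,\eps_n)>M_n$, we can successively pick $M_n$ points of $\SC$,
each at distance greater than $\eps_n$ from the previous ones. By
\eqref{eq:scales}, the set $\SC$ is covered by at most $M_{n-1}$ balls of
radius $2\eps_{n-1}$. One of these balls contains $M_n/M_{n-1}$ of the chosen
points.
\end{proof}

Let $\Omega:=\prod_{n=1}^\infty P_n$, a compact space in the product of the
discrete topologies. Fix an integer $b\ge2$ so large that
$\lambda:=b^{-\alpha}\le1/(16k^4)$, and define
\begin{equation}\label{eq:radii}
  r_n:=\frac{\lambda^n\eps_n}{2kC_0},\qquad n\in\N .
\end{equation}
The sequence $(r_n)_{n\in\N}$ decreases to zero.

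\begin{lemma}\label{lem:embedding}
There is a map $\Phi:\Omega\to\SC$ such that, for all $u,v\in\Omega$ and
$n\in\N$,
\begin{equation}\label{eq:digits}
  \|\Phi(u)-\Phi(v)\|\le r_n
  \quad\Longleftrightarrow\quad
  (u_1,\dots,u_n)=(v_1,\dots,v_n).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\SC$. Given $u\in\Omega$, let $\Phi(u)\in\SC$ be the sum in
\eqref{eq:zeta} for the sequence that has $u_j$ in position $b^j$, $j\in\N$,
and $x_0$ in all other positions. Then
\[
  C_0\bigl(\Phi(u)-\Phi(v)\bigr)=\sum_{j=1}^\infty\lambda^j(u_j-v_j).
\]
We estimate the tails $T_n:=\sum_{j>n}\lambda^j(u_j-v_j)$. By induction,
$\|w_1+\dots+w_L\|\le\sum_{i=1}^Lk^i\|w_i\|$ for any vectors $w_i$, and
passing to the limit of a convergent series costs one more factor $k$. For
$j>n$ we have $\|u_j-v_j\|\le4k\eps_n$ by \eqref{eq:local} and
\eqref{eq:scales}. Therefore,
\[
  \|T_n\|
  \le k\sum_{i=1}^\infty k^i\lambda^{n+i}\cdot4k\eps_n
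  \le 8k^3\lambda^{n+1}\eps_n
  \le\frac{\lambda^n\eps_n}{2k}=C_0r_n .
\]
This proves ``$\Leftarrow$''. If instead $u$ and $v$ first differ at an index
$\ell\le n$, then $\|u_\ell-v_\ell\|>\eps_\ell$, and the inequality
$\|x+y\|\ge\|x\|/k-\|y\|$ gives
\[
  C_0\|\Phi(u)-\Phi(v)\|
  =\|\lambda^\ell(u_\ell-v_\ell)+T_\ell\|
  >\frac{\lambda^\ell\eps_\ell}{k}-C_0r_\ell
  =C_0r_\ell\ge C_0r_n .\qedhere
\]
\end{proof}

\subsection{Critical measures}\label{sub:critical}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s_\ast=0$, there is no small-ball condition to check. We then let $K$
consist of one point of $\SC$, take the Dirac measure at that point, and go to
Step~3. In Steps~1 and~2 we assume $s_\ast>0$.

\medskip
\emph{Step 1 (The measure):}
Let $\gamma$ be the product of the uniform distributions on the sets $P_n$, a
Borel probability measure on $\Omega$. A \emph{cylinder of length $n$} is a
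subset of $\Omega$ obtained by fixing the first $n$ coordinates. It is open
and has $\gamma$-measure $\prod_{j=1}^n M_{j-1}/M_j=2^{-n!}$.

Since $r_n\to0$, the map $\Phi$ is continuous by \eqref{eq:digits}. Thus
$\mu(A):=\gamma(\Phi^{-1}(A))$ defines a Borel probability measure on $\XX$.
The set $K:=\Phi(\Omega)\subset\SC$ is compact, hence closed, and $\mu(K)=1$.
This gives $\mu^\ast(\XX\setminus\SC)=0$ and $\mu^\ast(\SC)=1$.

If $E\subset\XX$ has diameter at most $r_n$, then by \eqref{eq:digits} the set
$\Phi^{-1}(E)$ lies in a single cylinder $Z$ of length $n$. Hence $E$ is
contained in $\XX\setminus\Phi(\Omega\setminus Z)$. The latter set is open,
being the complement of a compact set, and its preimage lies in $Z$.
Consequently,
\begin{equation}\label{eq:mass}
  \mu^\ast(E)\le2^{-n!}\qquad\text{whenever }\diam E\le r_n .
\end{equation}

\medskip
\emph{Step 2 (The small-ball condition):}
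Let $0<s<t<s_\ast$. By \eqref{eq:lmd}, we have $\cn(\SC,\eps)>2^{\eps^{-t}}$
for all small $\eps$. Taking $\eps=(n!)^{-1/t}$ and comparing with
\eqref{eq:scales}, we get $2\eps_n>(n!)^{-1/t}$ for all large $n$. Since
factorials outgrow exponentials, \eqref{eq:radii} yields
\[
  (n!)^{1/s}\,r_{n+1}
  \ge\frac{\lambda^{n+1}\,(n!)^{1/s-1/t}}{4kC_0\,(n+1)^{1/t}}
  \xrightarrow[n\to\infty]{}\infty .
\]
Hence there is $n_0\in\N$ such that $2^{-n!}\le f_s(r_{n+1})$ for all
$n\ge n_0$. If $0<\diam E\le r_{n_0}$, choose $n\ge n_0$ with
$r_{n+1}<\diam E\le r_n$. Then \eqref{eq:mass} and the monotonicity of $f_s$
give
\begin{equation}\label{eq:frostman}
  \mu^\ast(E)\le f_s(\diam E).
\end{equation}
This also holds if $\diam E=0$, because then \eqref{eq:mass} applies for every
$n$. Taking $E=B(x,r)$, we obtain \eqref{eq:smallball} with $c=(2k)^{-s}$ and
$\rho=r_{n_0}/(2k)$. As $\mu$ does not depend on $s$, it is critical
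for~$\SC$.

\medskip
\emph{Step 3 (The dimensions):}
First let $0<s<t<s_\ast$ and $L>0$. Near zero we have $f_s\ge Lf_t$. By
\eqref{eq:frostman} with $t$ in place of $s$, every countable cover of $K$ by
sets $E_i$ of sufficiently small diameter satisfies
\[
  \sum_i f_s(\diam E_i)\ge L\sum_i\mu^\ast(E_i)\ge L\,\mu(K)=L .
\]
Thus $\hdm^s(\SC)\ge\hdm^s(K)=\infty$ for all $0<s<s_\ast$.

Now let $s>t>s_\ast$. There are arbitrarily small $\eps$ with
$\cn(\SC,\eps)\le2^{\eps^{-t}}$. The corresponding covers of $\SC$ by balls
$E_i$ of radius $\eps$ satisfy
\[
  \sum_i f_s(\diam E_i)\le2^{\eps^{-t}}\exp\bigl(-(2k\eps)^{-s}\bigr),
\]
and the right-hand side tends to zero with $\eps$. Thus
$\hdm^s(K)\le\hdm^s(\SC)=0$ for all $s>s_\ast$. Together, the two statements
give $\hausd(K)=\hausd(\SC)=s_\ast$.
\end{proof}

\appendix
\section{Postponed proof related to lossy compression}\label{sec:appendix}

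\begin{proof}[Proof of Proposition~\ref{prop:compression}]
By countable subadditivity, it suffices to fix $L\in\N$ and a rational
$\tau>1/\overline{s}$, and to show that
\[
  R:=\bigl\{x\in\XX:\dist(x,A_m)\le Lm^{-\tau}\text{ for all }m\in\N\bigr\}
\]
is a $\mu^\ast$-null set. Choose $t\in(1/\tau,\overline{s})$. There are
arbitrarily small $\eps\in(0,1)$ with $\cn(\SC,\eps)>2^{\eps^{-t}}$. For each
of them, define $n\in\N$ by $n!\le\eps^{-t}<(n+1)!$. Then $\cn(\SC,\eps)>M_n$,
so that \eqref{eq:scales} gives $2\eps_n>\eps>((n+1)!)^{-1/t}$. Along the
unbounded set of indices $n$ obtained in this way,
\[
  (n!)^\tau r_n\ge\frac{\lambda^n\,(n!)^{\tau-1/t}}{4kC_0\,(n+1)^{1/t}}
  \longrightarrow\infty .
\]
Hence there are arbitrarily large $n$ for which $m:=n!/2$ satisfies
$2kLm^{-\tau}\le r_n$. The at most $2^m$ balls $B(a,Lm^{-\tau})$, $a\in A_m$,
then cover $R$ and have diameter at most $r_n$. By \eqref{eq:mass}, we get
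$\mu^\ast(R)\le2^{m-n!}=2^{-n!/2}$, and therefore $\mu^\ast(R)=0$.
\end{proof}

\end{document}
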